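\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dd}{\,dV_g}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\title[An optimal Bonnet--Myers theorem under Ricci pinching]
{An optimal Bonnet--Myers theorem for K\"ahler manifolds with pinched Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Deng and Ji showed that a complete K\"ahler manifold of complex
dimension $m\geq2$ with $\Ric\geq\varepsilon Rg\geq0$ is compact or
Ricci-flat. We strengthen this alternative to a bound for the
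diameter in terms of the curvature on any one ball, with the optimal
exponent for every $m$ and every $\varepsilon$. We also obtain volume
noncollapsing and the optimal integrability of $R$ and of $1/R$.
When the top power of the Ricci form has finite positive integral,
we show that compactness follows from pinching its two smallest
eigenvalues alone.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

By the theorem of Bonnet and Myers, a positive lower bound for the
Ricci curvature of a complete manifold has two consequences: the
manifold is compact, and its diameter is controlled by that bound.
Hamilton, in dimension three, and Ni \cite{Ni05,Ni}, in general,
asked whether the first consequence survives under a scale-invariant
hypothesis. We write $R$ for the scalar curvature.

\begin{conj}[Hamilton--Ni]\label{conj}
A complete Riemannian manifold of dimension $n\geq3$ with
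\begin{equation}\label{eq:pinching}
 \Ric\geq\varepsilon Rg\geq0
\end{equation}
for some constant $\varepsilon>0$ is compact or Ricci-flat.
\end{conj}

For $n=3$ this was proved by Lee--Topping \cite{LeeTopping}, after
work of Chen--Zhu \cite{ChenZhu}, Lott \cite{Lott} and
Deruelle--Schulze--Simon \cite{DSS}. For every $n\geq4$ it is false.
Yin \cite{Yin2} constructed counterexamples for all
$\varepsilon<1/(2n-2)$, and showed that this threshold is sharp for
$4\leq n\leq10$.

For K\"ahler metrics, Liu--Ni \cite{LiuNi} obtained rigidity under
Euclidean volume growth together with either nonnegative bisectional
curvature or quadratic curvature decay. Yin \cite{Yin1} needed only
nonnegative bisectional curvature. Deng--Ji \cite{DengJi} then proved
Conjecture~\ref{conj} for all K\"ahler manifolds of complex dimension
at least two. Their theorem was extended by Yin \cite{Yin2} to a class
of incomplete manifolds of infinite diameter. Pang \cite{Pang} found
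the exact rate at which the pinching may degenerate at infinity,
assuming that the top power of the Ricci form is integrable.

These theorems exclude infinite diameter. Our main result supplies the
second half of the Bonnet--Myers theorem: it determines how large the
diameter can be. Let $\rho$ be the Ricci form, and for
$0<\varepsilon\leq1/(2m)$ set
\begin{equation}\label{eq:exponents}
 a=\frac{2(m-1)\varepsilon}{1-2\varepsilon}\in(0,1],\qquad
 A=\frac1{2\varepsilon}-m+1\in[1,\infty).
\end{equation}
For larger $\varepsilon$, the trace of \eqref{eq:pinching} already
gives $\Ric=0$.

\begin{theorem}\label{thm:main}
Let $(M^{2m},g,J)$, $m\geq2$, be a connected complete K\"ahler
manifold that satisfies \eqref{eq:pinching} and is not Ricci-flat.
Then $D=\diam M$ is finite, and every Borel set $E\subset M$ satisfies
\begin{equation}\label{eq:main}
 \left(\frac{\Vol E}{C_mD^{2m}}\right)^{A}
 \leq\int_E\rho^m
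 \leq C_m\left(\frac{\Vol E}{D^{2m}}\right)^{a},
\end{equation}
where $C_m$ depends only on $m$. In particular, for all $x\in M$ and
$r>0$,
\begin{equation}\label{eq:diameter}
 \diam M\leq r\left(\frac1{C_m}\int_{B(x,r)}\rho^m\right)^{-1/(2ma)}.
\end{equation}
For every $m$ and $\varepsilon$, the exponents $a$ and $A$ are optimal.
\end{theorem}

The finiteness of $D$ is the theorem of Deng--Ji, which we use. The
estimates and their optimality are our contribution. They have the
following consequences for the scalar curvature.

\begin{corollary}\label{cor:scalar}
In the situation of Theorem~\ref{thm:main}, let $\varepsilon<1/(2m)$.
There is $C=C(m,\varepsilon)$ such that, for all $x\in M$,
$0<r\leq D$ and $t>0$,
\begin{gather}
 \Vol B(x,r)\geq C^{-1}r^{2m},\label{eq:noncollapse}\\
 C^{-1}\left(\frac rD\right)^{2A}
 \leq\frac{r^2}{\Vol B(x,r)}\int_{B(x,r)}R\dd
 \leq C\left(\frac rD\right)^{2a},\label{eq:morrey}\\
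 \frac{\Vol\{D^2R\geq t\}}{\Vol M}\leq Ct^{-m/(1-a)},\qquad
 \frac{\Vol\{D^2R\leq t\}}{\Vol M}\leq Ct^{m/(A-1)}.\label{eq:weak}
\end{gather}
All four exponents in \eqref{eq:morrey} and \eqref{eq:weak} are optimal.
\end{corollary}

For example, if $\Ric\geq Kg>0$ on a single ball of radius $r\leq D$,
then
\[
 \diam M\leq C\,r\,(Kr^2)^{-1/(2a)}.
\]
In the Einstein case $a=1$ this becomes the classical bound
$CK^{-1/2}$. By \eqref{eq:weak}, the normalized curvature $D^2R$ is
uniformly bounded in weak $L^p$ for $p=m/(1-a)$, which is always above
the critical exponent $m$. By \eqref{eq:morrey}, $R$ cannot vanish at
any point to order greater than $1/\varepsilon-2m$.

Our second result concerns the hypothesis. Let
$\lambda_1\leq\dots\leq\lambda_m$ be the eigenvalues of $\rho$.
Condition \eqref{eq:pinching} compares $\lambda_1$ with $\lambda_m$.
Once $\rho^m$ is integrable, it is enough to compare $\lambda_1$ with
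$\lambda_2$.

\begin{theorem}\label{thm:two}
Let $(M^{2m},g,J)$, $m\geq2$, be a connected complete K\"ahler manifold
with $\Ric\geq0$ everywhere and $\Ric>0$ at some point. Let
$0<\kappa<1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $M$ is compact if and only if
$\int_M\lambda_2^2\lambda_3\cdots\lambda_m\dd<\infty$. In particular,
$M$ is compact if $\int_M\rho^m<\infty$ and
$\lambda_1\geq\kappa\lambda_2$ outside a compact set.
\item If $\int_M\rho^m<\infty$ and $\lambda_1\geq\kappa\lambda_2$
everywhere, then for all $t>0$,
\[
 \int_{\{\lambda_1\geq t\}}\rho^m
 \leq C(m,\kappa)\bigl(t\,(\Vol M)^{1/m}\bigr)^{-2\kappa/(1-\kappa)}.
\]
\end{enumerate}
\end{theorem}

The integral $\int_M\rho^m$ is automatically finite under
\eqref{eq:pinching} \cite{DengJi}, and under nonnegative bisectional
curvature or quadratic Ricci decay \cite{Pang}. It is also finite under
Euclidean volume growth, by a theorem of Dai--Liu quoted in
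\cite[Section~1]{Pang}. For $m\geq3$ we do not know whether the
assumption can be dropped from Theorem~\ref{thm:two}.
The closest earlier result to (i) is due to Pang
\cite[Proposition~5.1]{Pang}. He proved that, in the noncompact case,
the integral of the larger function
$(\lambda_2\cdots\lambda_m)^{m/(m-1)}$ diverges at least
logarithmically.

The proof of Theorem~\ref{thm:main} rests on Demailly's holomorphic
Morse inequalities \cite{Demailly}. Applied to $\rho-t\omega$, where
$\omega$ is the K\"ahler form, they give
\begin{equation}\label{eq:intro-morse}
 \int_M(\lambda_1-t)\prod_{i=2}^m(\lambda_i-t)_+\dd\leq0
 \qquad\text{whenever}\qquad t^m\int_M\omega^m>\int_M\rho^m.
\end{equation}
Pinching converts \eqref{eq:intro-morse} into a differential inequality
in $t$, with no loss in the exponent. The outcome is a comparison of the
measures $\rho^m$ and $\omega^m$. It is a K\"ahler counterpart of
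Astala's area distortion theorem for planar quasiconformal maps
\cite{Astala}, and, as there, radial stretchings are extremal.
The integrand in \eqref{eq:intro-morse} also has a real relative in the
truncated determinants of \v Sver\'ak \cite{Sverak}.
Exchanging $\rho$ and $\omega$ gives the reverse comparison, which
together with the second variation formula brings in the diameter.

For Theorem~\ref{thm:two} we take from \cite{DengJi} the idea of applying
the Hodge--Riemann relation to mixed powers of the Ricci form. We lower
the power one step at a time by orthogonal projection, working with the
complete metric $\omega+\rho$, and end with a nonzero $L^2$ harmonic
function. The intermediate steps need no ellipticity, and hence no
control of $\lambda_3,\dots,\lambda_m$.

Section~\ref{sec:preliminaries} fixes notation and states the results we
quote. The comparison of volume forms is proved in
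Section~\ref{sec:morse}, and the projection argument is given in
Section~\ref{sec:mixed}. Section~\ref{sec:proof} deduces the results
above. Appendix~\ref{app:examples} contains the extremal examples.

\section{Preliminaries}\label{sec:preliminaries}

Manifolds are connected, and $m\geq2$. The symbol $C_m\geq1$ denotes a
constant that depends only on $m$ and may be enlarged as we go.

\subsection*{Conventions}
We put $dd^c=\sqrt{-1}\,\partial\bar\partial$ and $u_+=\max\{u,0\}$. Then
\[
 \omega^m=m!\,dV_g,\qquad
 \rho^m=\lambda_1\cdots\lambda_m\,\omega^m,\qquad
 R=2\sum_i\lambda_i,\qquad [\rho]=2\pi c_1(M).
\]
Thus \eqref{eq:pinching} says that
$\lambda_1\geq2\varepsilon\sum_i\lambda_i\geq0$. With the notation
\eqref{eq:exponents}, this gives
\begin{equation}\label{eq:cone}
 \lambda_1\geq a\,\frac{\lambda_2+\dots+\lambda_m}{m-1},\qquad
 \lambda_m\leq\sum_i\lambda_i-(m-1)\lambda_1\leq A\lambda_1.
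\end{equation}
We shall also use the elementary bounds
\begin{equation}\label{eq:elementary}
 aA=m-1-(m-2)a\leq m-1,\qquad
 b^{-b}\leq e^{1/e}<\tfrac32\quad(0<b\leq1).
\end{equation}

\subsection*{Quoted results}
Besides standard comparison geometry and Hodge theory, we use the
following facts.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F:DJ} A complete K\"ahler manifold of complex dimension at
least two that satisfies \eqref{eq:pinching} is compact or Ricci-flat
\cite[Theorem~1.1]{DengJi}.
\item\label{F:Demailly} Let $L$ be a Hermitian holomorphic line bundle
with Chern form $\theta$ on a compact complex $m$-fold $X$. Let
$X(\theta,\leq1)$ be the set where $\theta$ is nondegenerate and has at
most one negative eigenvalue. Then, as $j\to\infty$,
\[
 h^0(X,L^j)\geq\frac{j^m}{m!}\int_{X(\theta,\leq1)}\theta^m-o(j^m)
\]
\cite{Demailly}.
\item\label{F:Birkar} Smooth projective $m$-folds with nef and big
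anticanonical bundle form a bounded family
\cite[Theorem~1.1]{Birkar}. In particular they satisfy $c_1^m\leq C_m$.
\item\label{F:HR} On a complex vector space of dimension $m$, let $\chi$
be a positive $(1,1)$-form and let $\Theta$ be a product of $m-2$
semipositive $(1,1)$-forms. Put
$Q(\beta,\beta')=\beta\wedge\beta'\wedge\Theta/\chi^m$. Then every real
$(1,1)$-form $\beta$ satisfies
\[
 Q(\beta,\beta)\,Q(\chi,\chi)\leq Q(\beta,\chi)^2.
\]
This is Alexandrov's inequality for mixed discriminants. For positive
factors it follows from the mixed Hodge--Riemann relation
\cite[Proposition~2.1]{DinhNguyen}, and it extends by continuity.
\item\label{F:Yau} On a complete Riemannian manifold, every $L^2$
harmonic function is constant. A complete noncompact manifold with
$\Ric\geq0$ has infinite volume \cite{Yau}.
\end{enumerate}

\subsection*{A set of small Ricci curvature}
The diameter enters our argument through the next lemma.

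\begin{lemma}\label{lem:myers}
Let $(M^n,g)$ be compact, with $\Ric\geq0$ and diameter $D$. Let
$\lambda_1$ be the least Ricci eigenvalue. Then the set
$E_0=\{\lambda_1\leq72nD^{-2}\}$ has volume at least $16^{-n}\Vol M$.
\end{lemma}

\begin{proof}
Choose points $o,o'$ at distance $D$. For a unit vector $v\in T_oM$, let
$c(v)\leq D$ be the cut time, and write $dV_g=\mathcal J(s,v)\,ds\,dv$ for
$s<c(v)$. Suppose $c(v)>3D/4$. On $[0,3D/4]$, apply the second variation
formula with the test function $\sin(4\pi s/3D)$. Its square is at least
$3/4$ on $[D/4,D/2]$, so
\[
 \int_{D/4}^{D/2}\lambda_1(\exp_osv)\,ds
 \leq\frac{8\pi^2(n-1)}{9D}\leq\frac{9n}{D}.
\]
Hence the set $T_v$ of those $s\in[D/4,D/2]$ with $\exp_osv\in E_0$ has
measure at least $D/8$. Since $s^{1-n}\mathcal J$ is nonincreasing in $s$,
\[
 \int_{T_v}\mathcal J\,ds
 \geq\frac D8\,4^{1-n}\sup_{3D/4\leq s<c(v)}\mathcal J
 \geq4^{-n}\int_{3D/4}^{c(v)}\mathcal J\,ds.
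\]
Integration in $v$ gives $\Vol E_0\geq4^{-n}\Vol\{d(o,\cdot)>3D/4\}$.
The last set contains $B(o',D/4)$, whose volume is at least
$4^{-n}\Vol M$ by Bishop--Gromov comparison.
\end{proof}

\section{Morse inequalities and the distortion of volume}\label{sec:morse}

In this section $X$ is a compact K\"ahler manifold of complex dimension
$m$ with $h^{2,0}(X)=0$, and $\omega$ and $\alpha$ are two K\"ahler forms
on $X$. We write $0<\mu_1\leq\dots\leq\mu_m$ for the eigenvalues of
$\alpha$ with respect to $\omega$. No curvature assumption is made.

\subsection*{The Morse integral}
For $t\geq0$ define a continuous function on $X$ by
\[
 P(t)=\prod_{i=2}^m(\mu_i-t)_+.
\]

\begin{lemma}\label{lem:morse}
If $\int_X\alpha^m=\int_X\omega^m=1$, then
\begin{equation}\label{eq:morse}
 \int_X(\mu_1-t)P(t)\,\omega^m\leq0\qquad\text{for every }t>1.
\end{equation}
\end{lemma}

\begin{proof}
For a smooth real $(1,1)$-form $\theta$ with eigenvalues
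$\theta_1\leq\dots\leq\theta_m$ with respect to $\omega$, we have
\[
 \mathcal M(\theta):=\int_{X(\theta,\leq1)}\theta^m
 =\int_X\theta_1\prod_{i=2}^m(\theta_i)_+\,\omega^m.
\]
The second expression shows that $\mathcal M$ is continuous under uniform
convergence. Take
\[
 \theta=\alpha-t\omega,\qquad
 \Omega=\sum_{j=0}^{m-1}\alpha^j\wedge(t\omega)^{m-1-j}.
\]
The left side of \eqref{eq:morse} is $\mathcal M(\theta)$. The form
$\Omega$ is closed and positive, and
$\int_X\theta\wedge\Omega=1-t^m<0$.

Suppose that $\mathcal M(\theta)>0$. As $h^{2,0}=0$, every real harmonic
two-form has type $(1,1)$. Adding a small one to $\theta$, we obtain a
closed real $(1,1)$-form $\theta'$ with rational cohomology class such
that
\[
 \mathcal M(\theta')>0,\qquad\int_X\theta'\wedge\Omega<0.
\]
By the Lefschetz theorem on $(1,1)$-classes and the $dd^c$-lemma, a
positive multiple of $\theta'$ is the Chern form of a Hermitian
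holomorphic line bundle $L$. By \ref{F:Demailly}, some positive power of
$L$ has a nonzero holomorphic section. Let $Z$ be its zero divisor. Then
$\int_X\theta'\wedge\Omega$ is a positive multiple of
$\int_Z\Omega\geq0$, a contradiction.
\end{proof}

\subsection*{The differential inequality}
The case $k=m$ of the next proposition will give
Theorem~\ref{thm:main}, and the case $k=2$ will give
Theorem~\ref{thm:two}(ii).

\begin{proposition}\label{prop:tail}
Let $2\leq k\leq m$ and $0<b<1$. Suppose that
$\int_X\alpha^m=\int_X\omega^m=1$ and that
\begin{equation}\label{eq:k-cone}
 \mu_1\geq b\,\ell\quad\text{on }X,\qquad\text{where }
 \ell=\frac{\mu_2+\dots+\mu_k}{k-1}.
\end{equation}
Then, with $\gamma=kb/(1-b)$,
\begin{equation}\label{eq:tail}
 \int_{\{\mu_1\geq2T\}}\alpha^m\leq2^me\,T^{-\gamma}
 \qquad\text{for every }T>0.
\end{equation}
\end{proposition}

\begin{proof}
We begin at a fixed point of $X$. For $0\leq t<\mu_2$, the inequality
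between the arithmetic and harmonic means gives
\[
 -\frac{P'(t)}{P(t)}\geq\sum_{i=2}^k\frac1{\mu_i-t}
 \geq\frac{k-1}{\ell-t}.
\]
Therefore $P(u)\leq P(t)(\ell-u)^{k-1}(\ell-t)^{1-k}$ for
$t\leq u<\mu_2$. Integrating in $u$ and using $\mu_2\leq\ell$, we find
$k\int_t^\infty P(u)\,du\leq(\ell-t)P(t)$. By \eqref{eq:k-cone},
\begin{equation}\label{eq:pointwise}
 kb\int_t^\infty P(u)\,du\leq(\mu_1-bt)P(t).
\end{equation}
Both sides vanish for $t\geq\mu_2$, so \eqref{eq:pointwise} holds for all
$t\geq0$. The right side is nonincreasing in $t$, because on
$[0,\mu_2)$ it is a product of two positive decreasing functions.

Now put
\[
 G(t)=\int_X\int_t^\infty P(u)\,du\;\omega^m,\qquad
 H(t)=\int_X(\mu_1-bt)P(t)\,\omega^m.
\]
The function $G$ is $C^1$, with $G'(t)=-\int_XP(t)\,\omega^m$. The
function $H$ is nonincreasing, with $H(0)=\int_X\alpha^m=1$. Since
$\mu_1-bt=(\mu_1-t)+(1-b)t$, inequalities \eqref{eq:pointwise} and
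\eqref{eq:morse} give
\begin{equation}\label{eq:ode}
 kb\,G(t)\leq H(t)\leq-(1-b)\,tG'(t)\qquad(t>1).
\end{equation}
Thus $t^\gamma G(t)$ is nonincreasing on $[1,\infty)$. As
$kb\,G(1)\leq H(1)\leq1$, we obtain
\[
 (1-b)G(t)\leq\gamma^{-1}t^{-\gamma}\qquad(t\geq1).
\]

We claim that $H(T)\leq eT^{-\gamma}$ for all $T>0$. If
$T\leq e^{1/\gamma}$, this follows from $H\leq1$. Otherwise let
$t=Te^{-1/\gamma}>1$. The monotonicity of $H$ and \eqref{eq:ode} yield
\[
 \frac{H(T)}\gamma\leq\int_t^TH(u)\,\frac{du}u
 \leq(1-b)G(t)\leq\frac{eT^{-\gamma}}\gamma,
\]
as claimed. Finally, where $\mu_1\geq2T$ we have
$(\mu_1-bT)P(T)\geq2^{-m}\mu_1\cdots\mu_m$. The integrand of $H$ is
nonnegative everywhere, so \eqref{eq:tail} follows.
\end{proof}

\begin{corollary}[Distortion of volume]\label{cor:distortion}
Let $0<b\leq1$, and suppose that
$\mu_1\geq b(\mu_2+\dots+\mu_m)/(m-1)$ on $X$. Then every Borel set
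$E\subset X$ satisfies
\begin{equation}\label{eq:distortion}
 \frac{\int_E\alpha^m}{\int_X\alpha^m}
 \leq3^{m+1}\left(\frac{\int_E\omega^m}{\int_X\omega^m}\right)^{b}.
\end{equation}
\end{corollary}

\begin{proof}
The case $b=1$ follows by letting $b\uparrow1$, so let $b<1$. Neither the
hypothesis nor the conclusion changes when $\alpha$ or $\omega$ is
multiplied by a positive constant. We may therefore assume that both
have total volume one, and also that $v=\int_E\omega^m>0$. By the
arithmetic--geometric mean inequality,
\begin{equation}\label{eq:det}
 \mu_1\cdots\mu_m\leq b^{1-m}\mu_1^m.
\end{equation}
Use \eqref{eq:det} where $\mu_1<2T$, and Proposition~\ref{prop:tail}
with $k=m$ elsewhere. This gives
\[
 \int_E\alpha^m\leq2^m\bigl(b^{1-m}T^mv+eT^{-\gamma}\bigr),
 \qquad\gamma=\frac{mb}{1-b}.
\]
Choose $T$ with $T^{m+\gamma}=b^{m-1}/v$. Since $\gamma/(m+\gamma)=b$,
the right side equals $2^m(1+e)b^{-(m-1)b}v^b$. By
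\eqref{eq:elementary}, this is at most $3^{m+1}v^b$.
\end{proof}

\section{Mixed forms and the two smallest eigenvalues}\label{sec:mixed}

We now turn to complete manifolds. As in the previous section, the
result concerns an arbitrary closed form and involves no curvature. For
$m=2$ it is the $L^2$ Hodge index theorem; compare the lemma of Dingoyan
discussed in \cite[Section~1]{Pang}.

\begin{proposition}\label{prop:descent}
Let $(M,\omega)$ be a complete K\"ahler manifold. Let $\alpha$ be a smooth
closed semipositive $(1,1)$-form, with eigenvalues
$\mu_1\leq\dots\leq\mu_m$, that is positive at some point. If
\begin{equation}\label{eq:finite}
 \int_M\mu_2^2\mu_3\cdots\mu_m\,\omega^m<\infty,
\end{equation}
then $(M,\omega)$ has finite volume.
\end{proposition}

\begin{proof}
The K\"ahler metric $\chi=\omega+\alpha$ is complete. Put
\[
 s_k=\frac{\alpha^k\wedge\chi^{m-k}}{\chi^m}\quad(0\leq k\leq m),
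 \qquad s_{-1}=1.
\]
Since $0\leq\alpha\leq\chi$, we have $0\leq s_k\leq s_{k-1}$. At a point
where $s_k=0$ the form $\alpha^k$ vanishes, and there we define quotients
by $s_k$ to be zero.

By descending induction on $k=m-1,\dots,0$, we construct real Borel
functions $f_k$ such that
\begin{gather}
 \int_Mf_k^2\,\frac{s_k^2}{s_{k-1}}\,\chi^m<\infty,\qquad
 \int_Mf_k^2\,s_{k+1}\,\chi^m>0,\label{eq:fk-size}\\
 \int_Mf_k\,dd^c\varphi\wedge\alpha^k\wedge\chi^{m-k-1}=0
 \qquad\text{for all real }\varphi\in C_c^\infty(M).\label{eq:fk-closed}
\end{gather}
The integral in \eqref{eq:fk-closed} converges absolutely. Indeed,
$\pm dd^c\varphi\leq C_\varphi\chi$, and $f_ks_k$ is locally integrable by
\eqref{eq:fk-size} and the Cauchy--Schwarz inequality.

\smallskip
\noindent\emph{The first function.}
Take $f_{m-1}=1$. Then \eqref{eq:fk-closed} is Stokes' theorem, and the
second condition in \eqref{eq:fk-size} holds because $\alpha$ is positive
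somewhere. The eigenvalues of $\alpha$ with respect to $\chi$ are
$\nu_i=\mu_i/(1+\mu_i)$, in increasing order. Hence
$s_{m-1}\leq\nu_2\cdots\nu_m$ and
$\binom m2s_{m-2}\geq\nu_3\cdots\nu_m$. Since
$\chi^m=\prod_i(1+\mu_i)\,\omega^m$,
\[
 \frac{s_{m-1}^2}{s_{m-2}}\,\chi^m
 \leq\binom m2\frac{1+\mu_1}{1+\mu_2}\,
       \mu_2^2\mu_3\cdots\mu_m\,\omega^m.
\]
This is integrable by \eqref{eq:finite}.

\smallskip
\noindent\emph{The inductive step.}
Let $0\leq k\leq m-2$, and suppose that $f=f_{k+1}$ has been constructed.
Let $\mathcal H$ be the real Hilbert space $L^2(M,s_k\chi^m)$, and define
\[
 Q(\beta,\beta')=\frac{\beta\wedge\beta'\wedge\alpha^k\wedge\chi^{m-k-2}}
                      {\chi^m},\qquad
 F=\frac{fs_{k+1}}{s_k},\qquad
 L\varphi=\frac{Q(dd^c\varphi,\chi)}{s_k}.
\]
By \eqref{eq:fk-size} for $f_{k+1}$, we have $F\in\mathcal H$. For
$\varphi\in C_c^\infty(M)$ the function $L\varphi$ is bounded and has
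compact support, so it also lies in $\mathcal H$.

Apply \ref{F:HR} at each point to $\beta=f\alpha+dd^c\varphi$. We have
$Q(\chi,\chi)=s_k$ and $Q(\beta,\chi)=s_k(F+L\varphi)$. Thus
\[
 f^2s_{k+2}+2fQ(\alpha,dd^c\varphi)+Q(dd^c\varphi,dd^c\varphi)
 \leq(F+L\varphi)^2s_k.
\]
This also holds where $s_k=0$, because both sides vanish there.
Integrate against $\chi^m$. The second term on the left contributes zero
by \eqref{eq:fk-closed} for $f_{k+1}$, and the third contributes zero by
Stokes' theorem. We conclude that
\[
 0<\int_Mf^2s_{k+2}\,\chi^m\leq\|F+L\varphi\|_{\mathcal H}^2
 \qquad\text{for all }\varphi\in C_c^\infty(M).
\]
So $F$ has positive distance from the subspace $L(C_c^\infty(M))$. Let
$f_k\neq0$ be the projection of $F$ onto the orthogonal complement of
this subspace.

The orthogonality is exactly \eqref{eq:fk-closed}. The first condition in
\eqref{eq:fk-size} follows from $f_k\in\mathcal H$ and
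$s_k\leq s_{k-1}$. For the second, note that
\[
 0<\|f_k\|_{\mathcal H}^2=\langle f_k,F\rangle_{\mathcal H}
   =\int_Mf_kf\,s_{k+1}\,\chi^m,
\]
so $f_ks_{k+1}$ is nonzero on a set of positive measure.

\smallskip
\noindent\emph{The last function.}
For $k=0$, conditions \eqref{eq:fk-size} and \eqref{eq:fk-closed} show
that $f_0$ is a nonzero, weakly harmonic $L^2$ function on $(M,\chi)$. By
Weyl's lemma and \ref{F:Yau}, it is constant. Therefore
$\int_M\omega^m\leq\int_M\chi^m<\infty$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first record some facts about a compact K\"ahler manifold $M$ with
$\Ric\geq0$ everywhere and $\Ric>0$ at some point. By the Bochner formula,
a holomorphic two-form is parallel and vanishes at that point. Hence
$h^{2,0}(M)=0$, so Section~\ref{sec:morse} applies, and $M$ is projective
by Kodaira's theorem. The class $c_1(M)$ is nef and $c_1(M)^m$ is a
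positive integer, so $c_1(M)$ is big. By \ref{F:Birkar},
\begin{equation}\label{eq:mass}
 1\leq I:=\int_M\rho^m=(2\pi)^mc_1(M)^m\leq C_m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \ref{F:DJ}, $M$ is compact. By \eqref{eq:pinching}, $\Ric>0$ wherever
$R\neq0$, so the preceding remarks apply. Put $V=\Vol M$.

\smallskip
\noindent\emph{Comparison of the two volume forms.}
For $\delta>0$ the form $\alpha_\delta=\rho+\delta\omega$ is K\"ahler.
Since $a\leq1\leq A$, its eigenvalues $\lambda_i+\delta$ still satisfy
\[
 \lambda_1+\delta\geq\frac a{m-1}\sum_{i\geq2}(\lambda_i+\delta),\qquad
 \lambda_m+\delta\leq A(\lambda_1+\delta),
\]
by \eqref{eq:cone}. The first inequality allows us to apply
Corollary~\ref{cor:distortion} with $b=a$. The second says that the least
eigenvalue of $\omega$ with respect to $\alpha_\delta$ is at least $1/A$
times the largest. So the corollary also applies with the two forms
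exchanged and $b=1/A$. Letting $\delta\to0$ in both conclusions gives
\begin{equation}\label{eq:two-sided}
 \left(\frac{\Vol E}{3^{m+1}V}\right)^{A}
 \leq\frac1I\int_E\rho^m
 \leq3^{m+1}\left(\frac{\Vol E}{V}\right)^{a}.
\end{equation}
The left inequality in \eqref{eq:main} follows, because $I\geq1$ and
$V\leq C_mD^{2m}$.

\smallskip
\noindent\emph{From the volume to the diameter.}
Let $E_0$ be the set in Lemma~\ref{lem:myers}. As in \eqref{eq:det},
\[
 \lambda_1\cdots\lambda_m\leq a^{1-m}\lambda_1^m
 \leq C_ma^{1-m}D^{-2m}\qquad\text{on }E_0.
\]
Since $\Vol E_0\geq V/C_m$ and $A\geq1$, the left inequality in
\eqref{eq:two-sided} with $E=E_0$ yields
\begin{equation}\label{eq:volume-diameter}
 I\leq C_m^{A}\,a^{1-m}\,\frac{V}{D^{2m}}.
\end{equation}
Raise this to the power $a$. By \eqref{eq:elementary}, the constant then
becomes independent of $\varepsilon$, and $(I/V)^a\leq C_mD^{-2ma}$. The
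right inequality in \eqref{eq:two-sided} and \eqref{eq:mass} now give
\[
 \int_E\rho^m\leq3^{m+1}I^{1-a}\left(\frac IV\right)^a(\Vol E)^a
 \leq C_m\left(\frac{\Vol E}{D^{2m}}\right)^a.
\]
This proves \eqref{eq:main}. For $E=B(x,r)$ we have
$\Vol E\leq C_mr^{2m}$, and \eqref{eq:diameter} follows.

\smallskip
\noindent\emph{Optimality.}
If $\varepsilon=1/(2m)$, then $a=A=1$, and the Fubini--Study metric shows
that these exponents are optimal. For smaller $\varepsilon$,
Proposition~\ref{prop:examples} provides metrics satisfying
\eqref{eq:pinching}, with diameter comparable to one, and balls $B$ of
radius $r\to0$ with $\Vol B$ comparable to $r^{2m}$. For one family
$\int_B\rho^m$ is comparable to $r^{2ma}$, and for the other it is
comparable to $r^{2mA}$. Hence $a$ cannot be increased and $A$ cannot be
decreased, even if the constants are allowed to depend on $\varepsilon$.
\end{proof}

\begin{rem}
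In this proof, Birkar's theorem serves only to make the constant
independent of $\varepsilon$. The bound $I\leq C(m,\varepsilon)$ already
follows from \eqref{eq:volume-diameter} and volume comparison.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
Rescale so that $D=1$. Since $I\geq1$, \eqref{eq:volume-diameter} gives
$V\geq C^{-1}$, and Bishop--Gromov comparison gives
\eqref{eq:noncollapse}. Under \eqref{eq:pinching} the measures $\rho^m$
and $R^m\,dV_g$ are comparable. So \eqref{eq:main} shows that, whenever
$\Vol E>0$,
\begin{equation}\label{eq:mean}
 C^{-1}(\Vol E)^{(A-1)/m}
 \leq\left(\frac1{\Vol E}\int_ER^m\dd\right)^{1/m}
 \leq C(\Vol E)^{(a-1)/m}.
\end{equation}
Taking $E=\{R\geq t\}$ and $E=\{R\leq t\}$ proves \eqref{eq:weak}.

Let $\bar R$ be the mean of $R$ on $B=B(x,r)$. The upper bound in
\eqref{eq:morrey} follows from H\"older's inequality, \eqref{eq:mean} with
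$E=B$, and \eqref{eq:noncollapse}. For the lower bound, apply
\eqref{eq:mean} to $E=B\cap\{R\leq2\bar R\}$, which has at least half the
volume of $B$, and use \eqref{eq:noncollapse} again.

On the balls in Proposition~\ref{prop:examples}, $R$ is a constant
comparable to $r^{2a-2}$ or to $r^{2A-2}$. These balls attain each of the
four bounds up to a constant factor as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(i) The integral is finite when $M$ is compact. Conversely, if it is
finite, then $M$ has finite volume by Proposition~\ref{prop:descent} with
$\alpha=\rho$, and so $M$ is compact by \ref{F:Yau}. For the last
assertion, observe that
$\lambda_2^2\lambda_3\cdots\lambda_m\leq\kappa^{-1}\lambda_1\cdots\lambda_m$
wherever $\lambda_1\geq\kappa\lambda_2$.

(ii) By (i), $M$ is compact. Put
\[
 \alpha_\delta=\rho+\delta\omega,\qquad
 I_\delta=\int_M\alpha_\delta^m,\qquad
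 t_\delta=\left(\frac{I_\delta}{m!\Vol M}\right)^{1/m}.
\]
After $\alpha_\delta$ and $\omega$ are normalized to have volume one, the
relative eigenvalues are $(\lambda_i+\delta)/t_\delta$. They satisfy
\eqref{eq:k-cone} with $k=2$ and $b=\kappa$. Proposition~\ref{prop:tail}
with $T=t/(2t_\delta)$ gives
\[
 \int_{\{\lambda_1\geq t\}}\rho^m
 \leq2^me\,I_\delta\left(\frac{2t_\delta}{t}\right)^{2\kappa/(1-\kappa)}.
\]
Let $\delta\to0$ and use \eqref{eq:mass}.
\end{proof}

\appendix
\section{Extremal metrics on projective space}\label{app:examples}

We use the $U(m)$-invariant metrics of Calabi \cite{Calabi}. Here
$u\asymp v$ means that $u/v$ lies between two positive constants that
depend only on $m$ and $\varepsilon$.

\begin{proposition}\label{prop:examples}
Let $0<\varepsilon<1/(2m)$ and $b\in\{a,A\}$. For all small $\sigma>0$
there are a smooth K\"ahler metric $g$ on $\mathbb{CP}^m$ satisfying
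\eqref{eq:pinching}, and a geodesic ball $B$ of radius
$r\asymp\sqrt\sigma$, such that
\[
 \diam(\mathbb{CP}^m,g)\asymp1,\qquad\Vol B\asymp r^{2m},\qquad
 \Ric=Kg\ \text{ on }B,\quad K\asymp r^{2b-2}.
\]
\end{proposition}

\begin{proof}
\emph{The ansatz.}
Let $\phi$ be smooth on $[0,1]$ and positive on $(0,1)$, with
\begin{equation}\label{eq:closing}
 \phi(0)=\phi(1)=0,\qquad\phi'(0)=1,\qquad\phi'(1)=-1.
\end{equation}
Put $\tau=\log|z|^2$, and choose $\Phi(\tau)$ so that
$x=\Phi'(\tau)\in(0,1)$ solves $dx/d\tau=\phi(x)$. Then
$\omega=dd^c\Phi$ extends from $\mathbb C^m\setminus\{0\}$ to a smooth
K\"ahler form on $\mathbb{CP}^m$. The set $\{x<\sigma\}$ is the geodesic
ball about the origin of radius $\int_0^\sigma(2\phi)^{-1/2}dx$, and its
volume is $(2\pi\sigma)^m/m!$.

The complex Hessian of $\Phi$ has determinant $e^{-m\tau}x^{m-1}\phi$.
Therefore $\rho=dd^c\Psi(\tau)$, where
\[
 \Psi'(\tau)=y(x):=m-x^{1-m}(x^{m-1}\phi)'.
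\]
The eigenvalues of $\rho$ are $y'$, once, and $y/x$, with multiplicity
$m-1$. For $y>0$, condition \eqref{eq:pinching} is thus equivalent to
\begin{equation}\label{eq:radial-pinching}
 a\leq\frac{xy'}{y}\leq A.
\end{equation}

Conversely, let $y$ be smooth and strictly increasing on $[0,1]$, with
\begin{equation}\label{eq:y-conditions}
 y(0)=0,\qquad y(1)=m+1,\qquad\int_0^1y(u)u^{m-1}\,du=1.
\end{equation}
Define
\begin{equation}\label{eq:phi}
 \phi(x)=x^{1-m}\int_0^x(m-y)u^{m-1}\,du
        =x^{1-m}\int_x^1(y-m)u^{m-1}\,du.
\end{equation}
This function is smooth on $[0,1]$ and satisfies \eqref{eq:closing}. It is
positive on $(0,1)$ because $m-y$ changes sign exactly once. The
Fubini--Study metric corresponds to $y=(m+1)x$ and $\phi=x(1-x)$.

\smallskip
\noindent\emph{The choice of $y$.}
Fix a nonzero function $0\leq\zeta\in C_c^\infty((1/2,1))$. Let
$0<2\sigma<x_0<1/4$. Choose a smooth function $0\leq\eta\leq1$ that equals
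one on $[2\sigma,x_0]$ and vanishes outside $[\sigma,2x_0]$. For
$c\in\mathbb R$ put
\[
 y(x)=(m+1)\,x\,\exp\left((1-b)\int_x^1\eta(u)\,\frac{du}u
                                      +c\,\zeta(x)\right).
\]
The first two conditions in \eqref{eq:y-conditions} hold. Since
$1-b\leq1$, we have $0\leq y\leq2(m+1)x_0$ on $[0,2x_0]$. Hence for $c=0$
the integral in \eqref{eq:y-conditions} is $1+O(x_0)$, uniformly in
$\sigma$. Only the part of this integral over $[1/2,1]$ depends on $c$.
That part is independent of $\sigma$ and $x_0$, and has positive
derivative in $c$. For small $x_0$ we can therefore satisfy the third
condition with $c=O(x_0)$.

Now
\[
 \frac{xy'}y=1+(b-1)\eta+c\,x\zeta',
\]
and $\eta$ and $\zeta$ have disjoint supports. As $a<1<A$,
\eqref{eq:radial-pinching} holds when $x_0$ is small. In particular $y$ is
strictly increasing. Moreover $y=(m+1)x+O(x_0)$ uniformly, so the two
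formulas in \eqref{eq:phi} give $\phi=(1+O(x_0))\,x(1-x)$.

Fix a small $x_0$ depending only on $m$ and $\varepsilon$. Then
$\phi\asymp x(1-x)$, so the largest distance from the origin, and hence
the diameter, is comparable to one. The ball $B=\{x<\sigma\}$ has radius
$r\asymp\sqrt\sigma$ and volume comparable to $r^{2m}$. On $[0,\sigma]$ we
have $y=Kx$, with a constant $K\asymp\sigma^{b-1}$. Thus $\Ric=Kg$ on $B$
and $K\asymp r^{2b-2}$.
\end{proof}

\end{document}
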